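\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dV}{\widetilde V}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE A Spectral Comparison Principle\\[0.2cm] for Isotropic Measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize\noindent{\bf Abstract.}
The eigenvalues of a weighted sum of independent isotropic rank one projections are shown to be dominated, in the multivariate Laplace order, by those of the coordinate model. This gives sharp reverse isoperimetric inequalities, for dual volumes of every positive order, for all transforms generated by sums of ellipsoids of revolution. The two endpoint cases contain Ball's inequality for unit balls of subspaces of $L_1$ and the polar half of a conjecture of Maresch and Schuster. A second comparison principle solves the corresponding problem on Grassmannians whenever the codimension divides the dimension of the space. All extremal measures are identified.
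\end{quote}

\section{Introduction}

Reverse isoperimetric problems can often be reduced to extremal problems for isotropic measures. Since the work of Ball \cite{ball91a,ball91b} and Barthe \cite{barthe}, the standard tools for these have been the geometric Brascamp--Lieb inequality and its reverse form. Ball proved in this way that, among unit balls of $n$-dimensional subspaces of $L_p$ in Lewis position, that of $l_p^n$ has the largest volume. Lutwak, Yang, and Zhang \cite{LYZ} determined the equality cases for general measures.

The method is sharp only if the expected extremizer is an equality case of the Brascamp--Lieb inequality, and in higher rank this is exceptional. Maresch and Schuster \cite{MS} met this obstacle for the sine transform. Their volume bounds are optimal only asymptotically, and they conjectured that cross measures are the true extremizers. Li, Xi, and Zhang \cite{LXZ} treated isotropic measures on the Grassmannian of $k$-dimensional subspaces. Apart from the trivial Euclidean case, their reverse inequalities are strict unless $k$ divides $n$ (see also Li and Huang \cite{LH}).

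In this article we replace the Brascamp--Lieb inequality by two principles which compare an isotropic measure directly with a cross measure. They give sharp inequalities even though the extremal integrals do not factorize.

We work in $\R^n$, $n\ge2$, with Euclidean norm $\|\cdot\|$, and write $x|E$ for the orthogonal projection of $x$ onto a subspace $E$. All measures are non-negative Borel measures. A measure $\mu$ on $\Sph$ is \emph{isotropic} if $\int u\otimes u\,d\mu(u)=\Id$. A \emph{cross measure} has mass $1/2$ at each of the points $\pm b_1,\dots,\pm b_n$, where $b_1,\dots,b_n$ is an orthonormal basis. An exponent $0<p<2$ is fixed throughout.

\medskip
\noindent{\bf Definition.} Let $\omega$ be a non-zero finite measure on $[0,1]$. The associated \emph{spheroidal transform} of a finite measure $\mu$ on $\Sph$ is
\[
(\mathcal T\mu)(x)=\int_{\Sph}\int_{[0,1]}\left(s\,|x\cdot u|^2+(1-s)\,\|x|u^\bot\|^2\right)^{p/2}d\omega(s)\,d\mu(u),\qquad x\in\R^n .
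\]

For $p=1$, the inner integral is the support function of a Minkowski combination of ellipsoids of revolution with axis $u$. These may be prolate, oblate or degenerate. The choice $\omega=\delta_1$ gives the cosine transform and $\omega=\delta_0$ gives the sine transform. If $\omega$ is concentrated at $1/2$, all isotropic measures have the same transform.

For isotropic $\mu$, the set $K_\mu=\{x:(\mathcal T\mu)(x)\le1\}$ is a star body, which is convex if $p\ge1$. The \emph{dual volume} of order $q>0$ of a star body $K$ is
\[
\dV_q(K)=\frac qn\int_K\|x\|^{q-n}\,dx .
\]
Thus $\dV_n$ is the volume $V$.

\begin{main}\label{thm1}
Suppose that $\omega$ is not concentrated at $1/2$, and let $q>0$. If $\mu$ is an even isotropic measure on $\Sph$ and $\nu$ is a cross measure, then
\[
\dV_q(K_\mu)\le\dV_q(K_\nu),
\]
with equality if and only if $\mu$ is a cross measure.
\end{main}

For $\omega=\delta_1$, $p\ge1$ and $q=n$, this is Ball's inequality. His argument extends to $q<n$, because $\|x\|^{q-n}$ is then a mixture of Gaussians. Theorem \ref{thm1} also covers $q>n$, for example the moment of inertia. For $\omega=\delta_0$ and $p=1$, the body $K_\mu$ is the body $S_\mu^*$ of \cite{MS}, and the case $q=n$ is the first of the two assertions conjectured there. We do not prove the second assertion, that cross measures minimize $V(S_\mu)$. In that direction we obtain only the inequality for the second intrinsic volume (Proposition \ref{V2}).

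Our next result concerns the Grassmannian $G(n,r)$ of $r$-dimensional subspaces, $1\le r<n$. Let $Q_E$ be the orthogonal projection onto $E$. A measure $\mu$ on $G(n,r)$ is \emph{isotropic} if $\int Q_E\,d\mu(E)=\Id$. If $r$ divides $n$, a \emph{cross measure} consists of unit masses at $n/r$ mutually orthogonal subspaces. Put
\[
L_\mu=\left\{x\in\R^n:\int_{G(n,r)}\|x|E^\bot\|^p\,d\mu(E)\le1\right\}.
\]

\begin{main}\label{thm2}
Suppose that $r<n$ divides $n$, and let $q>0$. If $\mu$ is an isotropic measure on $G(n,r)$ and $\nu$ is a cross measure, then
\[
\dV_q(L_\mu)\le\dV_q(L_\nu),
\]
with equality if and only if $\mu$ is a cross measure.
\end{main}

Passing to orthogonal complements preserves isotropy up to a constant factor. Hence, up to a dilation, $L_\mu$ is the unit ball associated with the Grassmannian cosine transform of \cite{LXZ} for $k=n-r$. For $1\le p<2$, its maximal volume is therefore now known whenever $k$ \emph{or} $n-k$ divides $n$. This covers every $k$ in dimensions $3$, $4$ and $6$.

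Theorem \ref{thm1} follows from a statement about eigenvalues. We say that $F:\R^n\to\R$ is of \emph{Laplace type} if
\[
F(\lambda)=\int_{\R^n}e^{\lambda\cdot y}\,d\varrho(y)
\]
for a compactly supported finite measure $\varrho$ which is invariant under permutations of the coordinates. For a symmetric matrix $A$, we denote by $F(A)$ the value of $F$ at the vector of eigenvalues of $A$. Let $e_1,\dots,e_n$ be the standard basis.

\begin{main}\label{thm3}
Let $u_1,\dots,u_N$ be independent random unit vectors with $\E\,u_i\otimes u_i=\frac1n\Id$, and let $v_1,\dots,v_N$ be independent and uniformly distributed on $\{e_1,\dots,e_n\}$. If $F$ is of Laplace type and $t_1,\dots,t_N\in\R$, then
\[
\E\,F\Big(\sum_{i=1}^Nt_i\,u_i\otimes u_i\Big)\le\E\,F\Big(\sum_{i=1}^Nt_i\,v_i\otimes v_i\Big).
\]
\end{main}

The eigenvalues on the right are the loads of $n$ bins into which weights $t_1,\dots,t_N$ have been thrown at random. The case $F(\lambda)=\sum_je^{\lambda_j}$ follows from the Golden--Thompson inequality and is familiar from matrix Chernoff bounds \cite{AW,tropp}. Theorem \ref{thm3} controls all eigenvalues jointly. It does not extend to all symmetric convex $F$, as the largest eigenvalue $1+|u_1\cdot u_2|$ of $u_1\otimes u_1+u_2\otimes u_2$ shows.

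To prove Theorem \ref{thm3}, we use that the characteristic polynomial is affine under rank one perturbations, the fact underlying the interlacing method of Marcus, Spielman, and Srivastava \cite{MSS}. The main step is to show that functions of Laplace type are convex along suitable segments of polynomials. Theorem \ref{thm2} rests on a sharp bound for products of traces. Representations by Gaussian mixtures, which connect Theorem \ref{thm3} with geometry, are a standard device in volume problems (see, e.g., \cite{ENT}). Section 5 contains consequences for sections and projections.

\section{Background material}

For convex bodies we refer to Schneider \cite{schneider}. Integration with respect to spherical Lebesgue measure is indicated by $d\theta$.

Let $h$ be continuous, homogeneous of degree $p$ and positive on $\Sph$, and let $K=\{h\le1\}$. Polar coordinates give
\begin{equation}\label{laplace}
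\dV_q(K)=\frac1n\int_{\Sph}h^{-q/p}\,d\theta
=\frac1{n\Gamma(q/p)}\int_0^\infty z^{q/p-1}\int_{\Sph}e^{-zh(\theta)}\,d\theta\,dz .
\end{equation}
The functions defining $K_\mu$ and $L_\mu$ are positive on $\Sph$, by isotropy and the inequality $a^{p/2}\ge a$ for $a\in[0,1]$. We need two representations of the power function:
\begin{align}
a^{p/2}&=c_p\int_0^\infty(1-e^{-ya})\,y^{-1-p/2}\,dy,\qquad a\ge0,\label{bern}\\
(1-\tau)^{p/2}&=1-\sum_{d=1}^\infty b_d\tau^d,\qquad 0\le\tau\le1.\label{binom}
\end{align}
Since $0<p<2$, the constant $c_p$ and all the coefficients $b_d$ are positive.

We identify even measures on $\Sph$ with measures on $G(n,1)$. Taking traces shows that an isotropic measure $\mu$ on $G(n,r)$ has total mass $n/r$ and satisfies
\begin{equation}\label{pair}
\iint\tr(Q_EQ_{E'})\,d\mu(E)\,d\mu(E')=n .
\end{equation}
The integrand lies in $[0,r]$. It vanishes exactly if $E\bot E'$, and it equals $r$ exactly if $E=E'$.

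\begin{lem}\label{cross}
If an isotropic measure $\mu$ on $G(n,r)$ is not a cross measure, then the set of pairs with $0<\tr(Q_EQ_{E'})<r$ has positive $\mu\otimes\mu$ measure.
\end{lem}

\begin{proof}
The set is open. If it is a null set, any two subspaces in the support of $\mu$ are therefore equal or orthogonal. Isotropy then forces them to span $\R^n$ and to carry unit mass.
\end{proof}

We write $g[x_0,\dots,x_k]$ for the divided differences of a smooth function $g$, with repeated nodes allowed. By the Hermite--Genocchi formula (see \cite{deboor}), $g[x_0,\dots,x_k]$ is the integral of $g^{(k)}$ against a non-negative measure on the convex hull of the nodes. This measure does not depend on $g$.

Finally, if $A_1,\dots,A_D$ are symmetric matrices, then Wick's formula for Gaussian moments and homogeneity give
\begin{equation}\label{wick}
\int_{\Sph}\prod_{a=1}^D\theta\cdot A_a\theta\,d\theta
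=c_{n,D}\sum_{\sigma}2^{-c(\sigma)}\prod_{(a_1\dots a_l)}\tr(A_{a_1}\cdots A_{a_l}).
\end{equation}
Here $c_{n,D}>0$, the sum is over all permutations $\sigma$ of $\{1,\dots,D\}$, and the last product is over the $c(\sigma)$ cycles of $\sigma$.

\section{Two comparison principles}

We begin with the differential inequality behind Theorem \ref{thm3}. For a smooth function $F$ and a point $\lambda$ with distinct coordinates, define a symmetric matrix $H_F(\lambda)$ by
\[
H_{jj}=\partial_j^2F,\qquad
H_{jk}=\partial_j\partial_kF+\frac{\partial_jF-\partial_kF}{\lambda_j-\lambda_k}\quad(j\ne k).
\]

\begin{lem}\label{three}
Let $F$ be of Laplace type and $\lambda_1>\dots>\lambda_n$. Then, for all $k,l\ge2$,
\[
B_{kl}F:=(e_1-e_k)\cdot H_F(\lambda)(e_1-e_l)\ge0 .
\]
\end{lem}

\begin{proof}
The operator $B_{kl}$ is linear and involves only the variables $\lambda_1,\lambda_k,\lambda_l$. With $D_k=\partial_1-\partial_k$, it obeys the product rule
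\begin{equation}\label{leibniz}
B_{kl}(FG)=F\,B_{kl}G+G\,B_{kl}F+D_kF\,D_lG+D_lF\,D_kG .
\end{equation}
In particular, it commutes with multiplication by functions of the other variables and by functions of $\sum_{j\in\{1,k,l\}}\lambda_j$. Since $\varrho$ is symmetric, it suffices to treat the sum of a single exponential $e^{\lambda\cdot y}$ over all permutations of the indices in $\{1,k,l\}$. We may discard positive factors of the kind just described.

If $k=l$, we are left with $F=\cosh(\alpha x)$, where $x=\lambda_1-\lambda_k>0$ and $\alpha\ge0$. Then
\[
B_{kk}F=4\alpha^2\cosh(\alpha x)-4\alpha\,\frac{\sinh(\alpha x)}x\ge0 .
\]

Now let $k\ne l$, and write $B=B_{kl}$. After subtracting their median, we may assume that the three relevant coordinates of $y$ are $\alpha,0,-\beta$, with $\alpha,\beta\ge0$. We are then left with
\[
F=G_\alpha G_{-\beta}-G_{\alpha-\beta},\qquad\text{where}\quad G_a=e^{a\lambda_1}+e^{a\lambda_k}+e^{a\lambda_l}.
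\]
With $g(x)=ae^{ax}$, we have
\begin{align*}
BG_a&=g[\lambda_1,\lambda_1]-g[\lambda_1,\lambda_k]-g[\lambda_1,\lambda_l]+g[\lambda_k,\lambda_l]\\
&=(\lambda_1-\lambda_k)(\lambda_1-\lambda_l)\,g[\lambda_1,\lambda_1,\lambda_k,\lambda_l].
\end{align*}
Hence $BG_a=a^4\int e^{ax}\,d\gamma(x)$, where $\gamma$ is a non-negative measure on the convex hull of $\lambda_1,\lambda_k,\lambda_l$ which does not depend on $a$. Moreover, $D_kG_a=a(e^{a\lambda_1}-e^{a\lambda_k})\ge0$ for every real $a$, and likewise $D_lG_a\ge0$. Thus (\ref{leibniz}) yields
\[
BF\ge\int\left(\alpha^4e^{\alpha x}G_{-\beta}+\beta^4e^{-\beta x}G_\alpha-(\alpha-\beta)^4e^{(\alpha-\beta)x}\right)d\gamma(x).
\]
On the support of $\gamma$ we have $G_a\ge e^{ax}$ for every $a$. Since $\alpha^4+\beta^4\ge(\alpha-\beta)^4$, the integrand is non-negative.
\end{proof}

The next proposition extends the rank one case of the Golden--Thompson inequality to all functions of Laplace type.

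\begin{prop}\label{vertex}
If $F$ is of Laplace type, $A=\mathrm{diag}(a_1,\dots,a_n)$, $t\in\R$ and $u\in\Sph$, then
\[
F(A+t\,u\otimes u)\le\sum_{j=1}^n(u\cdot e_j)^2\,F(A+t\,e_j\otimes e_j).
\]
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Since $F(-\,\cdot\,)$ is also of Laplace type, we may assume that $t>0$. By symmetry and continuity, we may assume that $a_1>\dots>a_n$ and that all coordinates of $u$ are positive. Then $u=u(s_0)$ for some $s_0\in(0,1)$, where
\[
u(s)=\sqrt s\,e_1+\sqrt{1-s}\,v
\]
and $v$ is a unit vector in $e_1^\bot$. We claim that $f(s)=F(A+t\,u(s)\otimes u(s))$ is convex on $[0,1]$.

The characteristic polynomial of $A+t\,u(s)\otimes u(s)$ is
\[
\chi_s(x)=\prod_{j=1}^n(x-a_j)-t\sum_{j=1}^n(u(s)\cdot e_j)^2\prod_{k\ne j}(x-a_k),
\]
and this is affine in $s$. For $0<s<1$, the sign of $\chi_s(a_j)$ is $(-1)^j$. The roots of $\chi_s$ are therefore simple, depend smoothly on $s$, and satisfy
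\[
\lambda_1>a_1>\lambda_2>a_2>\dots>\lambda_n>a_n .
\]
Let dots denote derivatives in $s$. From $\dot\chi_s=(\chi_1-\chi_s)/(1-s)$ we obtain
\[
\dot\lambda_k=-\frac{\chi_1(\lambda_k)}{(1-s)\,\chi_s'(\lambda_k)} .
\]
The roots of $\chi_1$ are $a_1+t,a_2,\dots,a_n$. For $k\ge2$, exactly $k-1$ of them exceed $\lambda_k$. So $\chi_1(\lambda_k)$ and $\chi_s'(\lambda_k)$ both have the sign $(-1)^{k-1}$, and $\dot\lambda_k<0$. As the trace is constant, it follows that
\begin{equation}\label{speed}
\dot\lambda=\sum_{k\ge2}|\dot\lambda_k|\,(e_1-e_k).
\end{equation}
Next, differentiate $\chi_s(x)=\prod_j(x-\lambda_j)$ twice in $s$ and then put $x=\lambda_j$. Since $\ddot\chi_s=0$, we get
\[
\ddot\lambda_j=2\sum_{k\ne j}\frac{\dot\lambda_j\dot\lambda_k}{\lambda_j-\lambda_k}.
\]
The chain rule, (\ref{speed}) and Lemma \ref{three} now give
\[
\ddot f=\dot\lambda\cdot H_F(\lambda)\dot\lambda=\sum_{k,l\ge2}|\dot\lambda_k|\,|\dot\lambda_l|\,B_{kl}F\ge0 .
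\]
Since $f$ is continuous on $[0,1]$, the claim follows. Consequently,
\[
F(A+t\,u\otimes u)\le s_0F(A+t\,e_1\otimes e_1)+(1-s_0)F(A+t\,v\otimes v).
\]
The last matrix is the direct sum of $(a_1)$ and a matrix acting on $e_1^\bot$. The function $F(a_1,\cdot\,)$ is of Laplace type on $\R^{n-1}$, so the induction hypothesis applies to the last term and gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $(P_tF)(\lambda)=\frac1n\sum_jF(\lambda+te_j)$. This function is again of Laplace type, with measure $\frac1n\sum_je^{ty_j}\,d\varrho(y)$. Let $A$ be any symmetric matrix. Applying Proposition \ref{vertex} in an eigenbasis of $A$ and taking expectations, we find that
\[
\E\,F(A+t_i\,u_i\otimes u_i)\le(P_{t_i}F)(A).
\]
We use this for $i=N,N-1,\dots,1$ in turn, each time conditionally on $u_1,\dots,u_{i-1}$. The result is
\begin{equation}\label{compare}
\E\,F\Big(A+\sum_{i=1}^Nt_i\,u_i\otimes u_i\Big)\le(P_{t_1}\cdots P_{t_N}F)(A).
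\end{equation}
For $A=0$, the right hand side is $\E\,F(\sum_it_i\,v_i\otimes v_i)$.
\end{proof}

Our second principle deals with projections of higher rank. For subspaces $E_1,\dots,E_N$ and a non-empty word $w=i_1\dots i_l$ in the letters $1,\dots,N$, put $Q(w)=Q_{E_{i_1}}\cdots Q_{E_{i_l}}$. A family of words is \emph{connected} if it can be ordered so that every word after the first shares a letter with an earlier one.

\begin{prop}\label{traces}
Let $\mu$ be an isotropic measure on $G(n,r)$, and let $w_1,\dots,w_c$ be a connected family of words in which each of the letters $1,\dots,N$ occurs. Then
\[
\int_{G(n,r)^N}\prod_{a=1}^c\tr Q(w_a)\,d\mu^N(E_1,\dots,E_N)\le n\,r^{c-1}.
\]
Equality holds for cross measures.
\end{prop}

For $r=1$, this is a case of the bound for graph sums of Mingo and Speicher \cite{MiSp}. For $c=1$, it is a variant of the trace estimates of Haagerup and Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{buchholz}. The second step below is an argument of their type. The first step reduces the general case to it without loss in the constant.

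\begin{proof}
For a cross measure, connectedness shows that the integrand vanishes unless $E_1=\dots=E_N$, in which case it equals $r^c$. So the integral is $(n/r)r^c$. Now let $\mu$ be arbitrary.

\emph{Step 1: Merging the traces.} Let $O$ be a Haar distributed orthogonal transformation of $E\in G(n,r)$, extended by zero on $E^\bot$. Then, for every matrix $X$,
\begin{equation}\label{twirl}
r\,\E\,OXO^{\mathrm T}=\tr(Q_EX)\,Q_E .
\end{equation}
Order the words as in the definition of connectedness, and put $Z_1=Q(w_1)$. For $a\ge2$, choose a letter $i$ which $w_a$ shares with an earlier word. Rotate $w_a$ cyclically so that it begins with $i$; this does not change its trace. Form $Z_a$ from $Z_{a-1}$ by replacing one factor $Q_{E_i}$ by $O_aQ(w_a)O_a^{\mathrm T}$, where $O_a$ is a new, independent Haar distributed transformation of $E_i$. Every letter used so far still contributes a projection factor to $Z_a$, so the construction can be continued. By (\ref{twirl}),
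\[
\prod_{a=1}^c\tr Q(w_a)=r^{c-1}\,\E\tr Z_c .
\]
It remains to show that the matrix $Z=\int\E Z_c\,d\mu^N$ has operator norm at most one.

\emph{Step 2: The norm bound.} Collect $E_i$ and the transformations $O_a$ attached to the letter $i$ in a single variable $\zeta_i$. Its measure is $\mu$ in the component $E_i$ and Haar probability measure in each of the others. Every factor of $Z_c$ is a contraction $Y$ which depends on just one $\zeta_i$ and satisfies $Y=Q_{E_i}YQ_{E_i}$. By inserting projections, we may thus assume that each $\zeta_i$ occurs in at least two factors, and that the first and the last of these equal $Q_{E_i}$.

Apply the factors of $Z_c$ to a vector one after the other, and integrate out each $\zeta_i$ immediately after its last use. At each stage we have an $\R^n$-valued $L_2$ function $f$ of those variables which have been used but not yet integrated out. Three operations occur.
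\begin{itemize}
\item At the first use of $\zeta_i$, the function $f$ does not depend on $\zeta_i$ and is replaced by $Q_{E_i}f$. This map is an isometry between the $L_2$ spaces, because $\int\|Q_Ex\|^2\,d\mu(E)=\|x\|^2$.
\item At an intermediate use, $f$ is multiplied pointwise by a contraction.
\item At the last use, $f$ is replaced by $\int Q_{E_i}f\,d\zeta_i$. This map is the adjoint of an isometry of the first kind.
\end{itemize}
None of these operations increases the norm. Hence $Z$ is a contraction, and $\tr Z\le n$.
\end{proof}

\section{Proof of the main results}

By (\ref{laplace}), Theorems \ref{thm1} and \ref{thm2} are consequences of the following two stronger inequalities on the sphere.

\begin{theorem}\label{sphere1}
Suppose that $\omega$ is not concentrated at $1/2$, and let $z>0$. If $\mu$ is an even isotropic measure on $\Sph$ and $\nu$ is a cross measure, then
\[
\int_{\Sph}e^{-z(\mathcal T\mu)(\theta)}\,d\theta\le\int_{\Sph}e^{-z(\mathcal T\nu)(\theta)}\,d\theta ,
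\]
with equality if and only if $\mu$ is a cross measure.
\end{theorem}

\begin{proof}
By rotation invariance, all cross measures give the same value. We take $\nu$ to be supported on $\{\pm e_1,\dots,\pm e_n\}$. For $f\in C[0,1]$, write
\[
f_\mu(\theta)=\int_{\Sph}f\big((\theta\cdot u)^2\big)\,d\mu(u),\qquad\text{so that}\qquad f_\nu(\theta)=\sum_{j=1}^nf(\theta_j^2).
\]
Let $\mathcal E$ be the class of functions $\psi(\tau)=\int e^{t\tau}\,dm(t)$, where $m$ is a compactly supported finite measure on $\R$. If $R\ge0$ is continuous on $\Sph$ and invariant under permutations of the coordinates, then
\[
F_R(\lambda)=\int_{\Sph}\exp\Big(\sum_{j=1}^n\lambda_j\theta_j^2\Big)R(\theta)\,d\theta
\]
is of Laplace type. The operator $nP_t$ multiplies the weight $R$ by $\sum_je^{t\theta_j^2}$. Put $W=\sum_{i=1}^Nt_i\,u_i\otimes u_i$. If $\psi^1,\dots,\psi^N\in\mathcal E$ have the measures $m_1,\dots,m_N$, then (\ref{compare}), applied to the probability measure $\mu/n$, gives
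\begin{equation}\label{moments}
\iint F_R(A+W)\,d\mu^N(u)\,dm_1(t_1)\cdots dm_N(t_N)\le F_{R\psi^1_\nu\cdots\psi^N_\nu}(A)
\end{equation}
for every symmetric matrix $A$.

For the constant weight we have $F_1(A)=\int e^{\theta\cdot A\theta}\,d\theta$. Take $R=1$ and all $\psi^i$ equal to one function $\xi\in\mathcal E$, divide (\ref{moments}) by $N!$, and sum over $N\ge0$. This yields
\begin{equation}\label{tilt}
\int_{\Sph}e^{\theta\cdot A\theta+\xi_\mu(\theta)}\,d\theta\le F_{\exp\xi_\nu}(A).
\end{equation}
Since $\mu$ and $\nu$ have the same mass, we may add a constant to $\xi$. Hence (\ref{tilt}) holds for every $\xi$ in the closure of $\mathcal E+\R$ in $C[0,1]$.

On the sphere we have $\mathcal T\mu=\varphi_\mu$, where $\varphi(\tau)=\int(s\tau+(1-s)(1-\tau))^{p/2}\,d\omega(s)$. By (\ref{bern}),
\[
-z\varphi(\tau)=zc_p\int_0^\infty\int_{[0,1]}\left(e^{-y(1-s)}e^{y(1-2s)\tau}-1\right)d\omega(s)\,y^{-1-p/2}\,dy .
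\]
The bracket is at most $\min\{y,1\}$ in absolute value, so the integral converges uniformly in $\tau$. Let $\psi$ be the contribution of the exponential term for $1\le y\le2$. Then $\psi\in\mathcal E$, and its measure $m$ charges $\R\setminus\{0\}$ by the assumption on $\omega$. The remainder $\xi=-z\varphi-\psi$ lies in the closure of $\mathcal E+\R$.

Put $R=\exp\xi_\nu$. Using first (\ref{tilt}) with $A=W$ and then (\ref{moments}) with $A=0$, we obtain
\begin{equation}\label{chain}
\int_{\Sph}\psi_\mu^N\,e^{\xi_\mu}\,d\theta\le\iint F_R(W)\,d\mu^N\,dm^N\le\int_{\Sph}\psi_\nu^N\,e^{\xi_\nu}\,d\theta
\end{equation}
for every $N\ge0$, where $\psi_\mu^N$ now denotes the $N$-th power of $\psi_\mu$. Dividing by $N!$ and summing proves the inequality.

Suppose that $\mu$ is not a cross measure. We show that the second inequality in (\ref{chain}) is then strict for $N=2$. Let $\tau=(u_1\cdot u_2)^2$. The eigenvalues of $W$ are $\lambda_+,\lambda_-,0,\dots,0$, where
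\[
\lambda_++\lambda_-=t_1+t_2,\qquad(\lambda_+-\lambda_-)^2=(t_1-t_2)^2+4t_1t_2\tau .
\]
By the symmetry of $R$, we thus have $F_R(W)=g(\tau)$, with
\[
g(\tau)=\int_{\Sph}e^{(t_1+t_2)(\theta_1^2+\theta_2^2)/2}\cosh\Big(\frac{\theta_1^2-\theta_2^2}2\sqrt{(t_1-t_2)^2+4t_1t_2\tau}\Big)R(\theta)\,d\theta .
\]
The function $x\mapsto\cosh\sqrt x$ is strictly convex and $R>0$. So $g$ is convex, and strictly convex if $t_1t_2\ne0$. By (\ref{pair}),
\[
\iint g(\tau)\,d\mu\,d\mu\le\iint\big(\tau g(1)+(1-\tau)g(0)\big)\,d\mu\,d\mu=ng(1)+(n^2-n)g(0).
\]
By Lemma \ref{cross}, this inequality is strict whenever $t_1t_2\ne0$, which is a set of positive $m\otimes m$ measure. The $m\otimes m$ integral of the right hand side is the right hand side of (\ref{chain}).
\end{proof}

\begin{theorem}\label{sphere2}
Suppose that $r<n$ divides $n$, and let $z>0$. Among isotropic measures $\mu$ on $G(n,r)$, the integral
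\[
\int_{\Sph}\exp\Big(-z\int_{G(n,r)}\|\theta|E^\bot\|^p\,d\mu(E)\Big)\,d\theta
\]
is maximal if and only if $\mu$ is a cross measure.
\end{theorem}

\begin{proof}
We have $\|\theta|E^\bot\|^2=1-\theta\cdot Q_E\theta$. By (\ref{binom}) and monotone convergence, the integral equals
\[
e^{-zn/r}\sum_{N=0}^\infty\frac{z^N}{N!}\sum_{d_1,\dots,d_N\ge1}b_{d_1}\cdots b_{d_N}\,I_\mu(d_1,\dots,d_N),
\]
where
\[
I_\mu(d_1,\dots,d_N)=\int_{G(n,r)^N}\int_{\Sph}\prod_{i=1}^N(\theta\cdot Q_{E_i}\theta)^{d_i}\,d\theta\,d\mu^N .
\]
By (\ref{wick}), this is a finite sum of integrals of products of traces, with positive coefficients independent of $\mu$. Each of these integrals factorizes over the connected components of its family of words.

The proof of Proposition \ref{traces} bounds the operator norm of $Z$. It therefore bounds the \emph{absolute value} of each factor by the value of that factor for a cross measure $\nu$. It follows, term by term, that $I_\mu(d_1,\dots,d_N)\le I_\nu(d_1,\dots,d_N)$.

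One of the terms of $I_\mu(2,2)$ is a positive multiple of $\iint(\tr Q_EQ_{E'})^2\,d\mu\,d\mu$. If $\mu$ is not a cross measure, then Lemma \ref{cross} and (\ref{pair}) show that this integral is strictly less than $nr$, its value for $\nu$.
\end{proof}

Theorem \ref{thm3} also gives some information on the polar side. For $p=1$, the polar body $K_\mu^*$ has support function $\mathcal T\mu$. Its first intrinsic volume is the same for all isotropic $\mu$. For the second intrinsic volume $V_2$ we have the following.

\begin{prop}\label{V2}
Let $p=1$. If $\mu$ is an even isotropic measure on $\Sph$ and $\nu$ is a cross measure, then $V_2(K_\mu^*)\ge V_2(K_\nu^*)$.
\end{prop}

\begin{proof}
We keep the notation of the proof of Theorem \ref{sphere1}. By continuity, we may assume that $\omega$ has compact support in $(0,1)$. For a body with smooth support function $h$, the quantity $V_2$ is a fixed positive multiple of $\int_{\Sph}h\,\Delta h\,d\theta$, where $\Delta$ is the Laplacian of $\R^n$. A direct computation shows that $\Delta\mathcal T\mu=\eta_\mu$ on $\Sph$, where
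\[
\eta(\tau)=\int\left((n-2)(1-s)\,a^{-1/2}+s(1-s)\,a^{-3/2}\right)d\omega(s),\qquad a=s\tau+(1-s)(1-\tau).
\]
Negative powers of $a$ are mixtures of exponentials, so $\eta$ lies in the closure of $\mathcal E$. The function $-\varphi$ lies in the closure of $\mathcal E+\R$, and $\int\eta_\mu\,d\theta$ does not depend on $\mu$. Hence (\ref{moments}), with $N=2$, $R=1$ and $A=0$, gives $\int\varphi_\mu\eta_\mu\,d\theta\ge\int\varphi_\nu\eta_\nu\,d\theta$.
\end{proof}

The corresponding inequality for the volume would include the second half of the conjecture in \cite{MS}. Our method does not yield it. Nor does it determine the extremal measures on $G(n,r)$ when neither $r$ nor $n-r$ divides $n$.

\section{Spheroidal transforms in geometric tomography}

In this section $p=1$. Let $K$ be a convex body with non-empty interior, surface area measure $S_{n-1}(K,\cdot)$ and surface area $S(K)$. Define a convex body $\Phi_\omega K$, with polar $\Phi_\omega^*K$, by its support function
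\[
h(\Phi_\omega K,\cdot)=\mathcal TS_{n-1}(K,\cdot).
\]
Each $\Phi_\omega$ is a rotation equivariant Minkowski valuation of degree $n-1$.

\medskip
\noindent{\bf Examples} ($n\ge3$; see \cite[Section 5]{MS}).
\begin{enumerate}
\item[(a)] For $\omega=\frac12\delta_1$ we obtain the projection body $\Pi K$. Its support function gives the volumes of the hyperplane projections of $K$.
\item[(b)] For $\omega=\delta_0$ we obtain a multiple of the body $\Psi K$ of Maresch and Schuster. Its support function at $v$ is proportional to the integral of the surface areas of all sections of $K$ orthogonal to $v$.
\item[(c)] The same choice gives a multiple of $\Pi_1\Pi K$ and, for origin-symmetric $K$, a multiple of the second mean section body of Goodey and Weil.
\end{enumerate}

A body is in \emph{surface isotropic position} if no volume preserving linear map decreases its surface area. By a theorem of Petty \cite{petty}, this holds if and only if $nS_{n-1}(K,\cdot)/S(K)$ is isotropic.

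\begin{theorem}\label{cube}
Suppose that $\omega$ is not concentrated at $1/2$, and let $q>0$. If $K$ is in surface isotropic position and $C$ is a cube with $S(C)=S(K)$, then
\[
\dV_q(\Phi_\omega^*K)\le\dV_q(\Phi_\omega^*C),
\]
with equality if and only if $K$ is a cube.
\end{theorem}

\begin{proof}
Let $\mu$ be the even part of $nS_{n-1}(K,\cdot)/S(K)$. Then $\mu$ is isotropic and $\Phi_\omega^*K=\frac n{S(K)}K_\mu$. For a cube, $\mu$ is a cross measure. So the inequality follows from Theorem \ref{thm1}.

In the case of equality, $\mu$ is a cross measure. Since $S_{n-1}(K,\cdot)$ has its centroid at the origin, it is then itself a multiple of a cross measure. By Minkowski's uniqueness theorem, $K$ is a cube.
\end{proof}

For $\Pi$ and $q=n$, the inequality is due to Giannopoulos and Papadimitrakis \cite{GP}. For $\Psi$ and $q=n$, it replaces the upper bound in \cite[Theorem 5.3]{MS} by the exact one. For integers $q<n$, it bounds the mean volume of the $q$-dimensional central sections of $\Phi_\omega^*K$.

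Theorem \ref{thm2} has a similar meaning for surfaces of higher codimension. Let $M$ be a compact $r$-dimensional $C^1$ submanifold of $\R^n$, possibly disconnected and with boundary. Define a convex body $\Pi M$ by
\[
h(\Pi M,v)=\int_M\|v|(T_xM)^\bot\|\,d\mathcal H^r(x),\qquad v\in\Sph ,
\]
where $\mathcal H^r$ is Hausdorff measure. The integrand is the Jacobian of the orthogonal projection from $M$ to $v^\bot$. By the area formula, $h(\Pi M,v)$ is therefore the $r$-dimensional volume of the shadow of $M$ on $v^\bot$, counted with multiplicity.

\begin{theorem}
Suppose that $r<n$ divides $n$, and that $\mathcal H^r(\phi M)\ge\mathcal H^r(M)>0$ for all $\phi\in\mathrm{SL}(n)$. Let $M_0$ be a union of $n/r$ disjoint congruent flat $r$-discs with mutually orthogonal directions, such that $\mathcal H^r(M_0)=\mathcal H^r(M)$. Then, for every $q>0$,
\[
\dV_q(\Pi^*M)\le\dV_q(\Pi^*M_0).
\]
\end{theorem}

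\begin{proof}
Differentiating $\mathcal H^r(e^{\varepsilon X}M)$ at $\varepsilon=0$ gives $\int_M\tr(XQ_{T_xM})\,d\mathcal H^r(x)=0$ for every matrix $X$ with trace zero. Hence the image of $\frac n{r\mathcal H^r(M)}\mathcal H^r$ under $x\mapsto T_xM$ is an isotropic measure $\mu$ on $G(n,r)$, and $\Pi^*M=\frac n{r\mathcal H^r(M)}L_\mu$. For $M_0$, this measure is a cross measure. Now apply Theorem \ref{thm2}.
\end{proof}

\end{document}
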